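\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fit}{fit}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mn}{\medskip\noindent}

\title{A short proof of the entropy conjecture of\\ Leighton and Moitra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Acan, Devlin and Kahn, conjectured by Leighton and Moitra, in the following stronger form.

\mn
\textbf{Theorem.}
A random permutation of $[n]$ that respects each arc of some tournament with probability more than $1/2+\eps$ has entropy at most $(1-\eps^2/5)\log n!$.

\mn
The original proof used regular pairs and had $\exp[-\eps^{-O(1)}]$ in place of $\eps^2/5$.
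\end{abstract}

\section{Introduction}\label{Intro}

Logarithms are natural throughout, including those in the entropy $H(\cdot)$; the choice of base does not affect the following theorem, which is the subject of this note.

\begin{thm}\label{LMConj}
Suppose that $\eps>0$, that $T$ is a tournament on $[n]$, and that $\sigma$ is a random permutation of $[n]$, with any distribution for which
\begin{equation}\label{hyp}
\pr(\sigma(u)<\sigma(v))>1/2+\eps\qquad\text{for all } uv\in T.
\end{equation}
Then, with $\vartheta=\eps^2/5$,
\begin{equation}\label{conclusion}
H(\sigma)\le(1-\vartheta)\log n!.
\end{equation}
\end{thm}

Leighton and Moitra \cite{LM}, who were interested in sorting with partial information, conjectured that \eqref{hyp} implies \eqref{conclusion} for \emph{some} positive $\vartheta=\vartheta(\eps)$. They proved this for transitive $T$, with $\vartheta$ of order $\eps^4$. (Our account of \cite{LM} follows \cite{ADK}.) Acan, Devlin and Kahn \cite{ADK} settled the conjecture by means of a weak form of the Regularity Lemma, obtaining $\vartheta=\exp[-\eps^{-O(1)}]$ for large $n$. Theirs is the only earlier proof we know of. By a separate argument they also showed that $H(\sigma)\le(1-\eps^2/8)n\log n$ when $T$ is transitive.

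Our main aim is a simpler proof, but it also gives more: Theorem~\ref{LMConj} holds for every $n$ and contains both results of \cite{ADK}. We do not know the best order of $\vartheta$, which cannot exceed $2\eps$ even in the transitive case (see \cite[Section 1]{ADK}).

Section~\ref{Prelim} fixes notation and proves the two standard facts we need, and Section~\ref{Proof} proves the theorem. The sketch opening that section says which ideas come from earlier work.

\section{Preliminaries}\label{Prelim}

\noindent
\emph{Usage}

An \emph{ordering} of an $n$-set $V$ is a bijection $\pi:V\to[n]$. For $U\subseteq V$, the ordering of $U$ with the same relative order as $\pi$ is denoted $\pi_U$. Digraphs are regarded as sets of arcs. As in \cite{ADK}, the agreement of $\pi$ with a digraph $D$ on $V$ is measured by
\[
\fit(\pi,D)=\sum_{uv\in D}\sgn(\pi(v)-\pi(u)).
\]

\mn
\emph{Entropy}

We use only the Gibbs variational inequality: for a random element $\sigma$ of a finite set $\Omega$ and any $f:\Omega\to\mathbb{R}$,
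\begin{equation}\label{Gibbs}
H(\sigma)+\E f(\sigma)\le\log\sum_{x\in\Omega}e^{f(x)}.
\end{equation}
Indeed, with $p(x)=\pr(\sigma=x)$, the left side is $\E\log\big(e^{f(\sigma)}/p(\sigma)\big)$, so \eqref{Gibbs} follows from Jensen's Inequality.

\mn
\emph{Degrees}

The next observation is folklore.

\begin{lemma}\label{pivot}
A tournament on $n\ge1$ vertices has a vertex whose indegree and outdegree are both at least $(n-2)/4$.
\end{lemma}

\begin{proof}
Any $k\ge n/2$ vertices induce a tournament with average outdegree $(k-1)/2\ge(n-2)/4$. So fewer than $n/2$ vertices have outdegree below $(n-2)/4$. The same is true for indegree, and some vertex lies in neither exceptional set.
\end{proof}

\section{Proof of Theorem~\ref{LMConj}}\label{Proof}

\noindent
\emph{Sketch and connection with} \cite{ADK}

We look for a set $D$ of $\Omega(n\log n)$ arcs of $T$ whose fit with a \emph{uniform} ordering is concentrated like a sum of independent signs. Since \eqref{hyp} makes the mean of $\fit(\sigma,D)$ large, \eqref{Gibbs} will then force $\sigma$ to have small entropy.

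We build $D$ recursively. At each step we choose disjoint vertex sets $L,R$ and test how an ordering interleaves them, ignoring the order inside each; this makes the different tests independent under the uniform distribution. That scheme is taken from \cite{ADK}, and goes back through \cite{LM} to Fernandez de la Vega \cite{delavega}. In \cite{ADK} the test is based on the arcs from $L$ to $R$. Their fit does depend on the orders inside $L$ and $R$, and regularity is needed to control this dependence.

Here we instead take $L$ and $R$ to be equally many in- and out-neighbors of one vertex $w$, and test only the arcs joining them to $w$. For these arcs the dependence is absent. (Splitting at a vertex is the pivot step of Quicksort, which Ailon, Charikar and Newman \cite{ACN} used to rank tournaments.)

\begin{lemma}\label{main}
Every tournament $T$ on an $n$-set $V$ contains a set $D$ of at least $\frac15\log n!$ arcs such that, for a uniformly random ordering $\tau$ of $V$,
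\begin{equation}\label{mgf}
\E\,e^{t\fit(\tau,D)}\le e^{t^2|D|}\qquad\text{for all } t\in\mathbb{R}.
\end{equation}
\end{lemma}

To deduce Theorem~\ref{LMConj}, take such a $D$ and note that \eqref{hyp} gives $\E\fit(\sigma,D)\ge2\eps|D|$. By \eqref{Gibbs} with $f=\eps\fit(\cdot,D)$, followed by \eqref{mgf} with $t=\eps$,
\[
H(\sigma)+2\eps^2|D|\le\log\big(n!\,\E\,e^{\eps\fit(\tau,D)}\big)\le\log n!+\eps^2|D|.
\]
Hence $H(\sigma)\le\log n!-\eps^2|D|\le(1-\eps^2/5)\log n!$.\qed

\begin{proof}[Proof of Lemma~\ref{main}]
We use induction on $n$. For $n\le2$ we may take $D=T$, since $T$ is then empty or a single arc, and $\cosh t\le e^{t^2/2}$.

Let $n\ge3$ and $m=\lceil(n-2)/4\rceil\ge1$, so that $n\le4m+2\le6m$. By Lemma~\ref{pivot}, some vertex $w$ has a set $L=\{u_1,\ldots,u_m\}$ of $m$ in-neighbors and a set $R=\{v_1,\ldots,v_m\}$ of $m$ out-neighbors. Let $W=V\setminus(L\cup R\cup\{w\})$, which may be empty, and let $S$ consist of the $2m$ arcs $u_iw$ and $wv_i$. The induction hypothesis supplies arc sets $D_L,D_R,D_W$ in the tournaments induced by $L,R,W$. We take $D$ to be the disjoint union
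\[
D=S\cup D_L\cup D_R\cup D_W.
\]

Define the \emph{pattern} of $\tau$ to be the word of length $n$ whose $j$th letter says which of $L,R,W,\{w\}$ contains $\tau^{-1}(j)$. Choosing an ordering of $V$ is the same as choosing, separately, its pattern and its orderings of $L$, $R$ and $W$. There are at most $4^n\le64^{|S|}<e^{5|S|}$ patterns, so
\[
\log n!\le5|S|+\log|L|!+\log|R|!+\log|W|!\le5|D|,
\]
and $D$ is large enough.

The same description shows that the pattern of $\tau$ and the orderings $\tau_L,\tau_R,\tau_W$ are independent and uniform. Now $\fit(\tau,S)$ is determined by the pattern, since it depends only on how many vertices of $L$ and of $R$ precede $w$. Also $\fit(\tau,D_U)=\fit(\tau_U,D_U)$ for $U=L,R,W$. So, by independence and induction,
\[
\E\,e^{t\fit(\tau,D)}\le e^{t^2(|D_L|+|D_R|+|D_W|)}\,\E\,e^{t\fit(\tau,S)}.
\]

We bound the last factor by the usual symmetrization. Write $\fit(\tau,S)=X_1+\cdots+X_m$, where
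\[
X_i=\sgn(\tau(v_i)-\tau(w))-\sgn(\tau(u_i)-\tau(w)).
\]
Exchanging the values $\tau(u_i)$ and $\tau(v_i)$ negates $X_i$ and leaves the other $X_j$ unchanged. Thus, conditioned on $\tau(w)$ and on all the unordered pairs $\{\tau(u_i),\tau(v_i)\}$, the $X_i$ are independent, and each is either identically $0$ or uniform on $\{-2,2\}$. Averaging over the conditioning gives
\[
\E\,e^{t\fit(\tau,S)}\le(\cosh 2t)^m\le e^{2mt^2}=e^{t^2|S|},
\]
which completes the proof of \eqref{mgf}.
\end{proof}

\end{document}
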